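\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rmk}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\la}{\lambda}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\con}{\mathsf{c}}
\newcommand{\stt}{\mathsf{t}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Alt}{Alt}
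\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Exponential growth of Cartan invariants]{On the exponential growth of Cartan invariants \\ for symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in any fixed prime characteristic, every simple module for the symmetric group $\Sym_n$ whose label has at most $\varepsilon\sqrt n$ rows occurs exponentially often in some Specht module. In particular, the first Cartan invariant of $\Sym_n$ grows at least exponentially with $n$.
\end{abstract}

\maketitle

\section*{Introduction}

Over an algebraically closed field $\Bbbk$ of characteristic $p>0$, the simple modules $D^\mu$ for the symmetric group $\Sym_n$ are labelled by the $p$-regular partitions of $n$. The \emph{decomposition numbers} $d_{\la\mu}=[S^\la:D^\mu]$ are their multiplicities in the Specht modules. These numbers are unknown in general, and even their order of magnitude is poorly understood. The size of the column labelled by $\mu$ is measured by the \emph{Cartan invariant}
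\[
c_{\mu\mu}=\sum_\la d_{\la\mu}^2,
\]
which is the multiplicity of $D^\mu$ in its own projective cover. For the trivial module, $D^{(n)}$, this is the \emph{first Cartan invariant} of $\Sym_n$.

Much of what is known explicitly concerns small entries. The decomposition numbers for two-part partitions are all $0$ or $1$, see \cite{James}. In \cite{GW}, Giannelli and Wildon find multiplicity-free columns in blocks of arbitrary weight, and in \cite{HT} Hemmer and Turek determine a complete column in every block for odd $p$. Large entries certainly exist. By \cite{Erdmann96}, every decomposition number for a general linear group is also one for a symmetric group. One can also compare the dimensions of Specht modules with those of simple modules, using the fact that $p$-regular partitions stay away from the limit shape of \cite{LS,VK}; this forces \emph{some} entry to be exponentially large. However, neither argument allows one to prescribe the simple module. In \cite{LW}, Lusztig and Williamson formulate a conjecture on tilting modules for $\SL_3$, and observe that it implies exponential growth of decomposition numbers for highest weights along a wall of the dominant chamber. This raises the question of whether a given simple module, and above all the trivial module, occurs exponentially often in a Specht module.

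In this paper we answer this question unconditionally and for every prime. We show in Theorem \ref{main} that there are constants $\varepsilon,c>0$, depending only on $p$, such that for large $n$ we have
\[
\max_\la d_{\la\mu}\geq \exp(cn)\qquad\text{for \emph{every} $p$-regular $\mu\vdash n$ with at most $\varepsilon\sqrt n$ rows.}
\]
In particular, the first Cartan invariants of the symmetric and alternating groups grow at least exponentially (see Corollary \ref{trivial}). The restriction on the number of rows is optimal up to the value of $\varepsilon$, as there are $p$-cores with $O(\sqrt n)$ rows. If $\mu$ also has $O(\sqrt n)$ columns, then we prove a matching upper bound, and so $\log c_{\mu\mu}$ has order exactly $n$ (see Theorem \ref{sharp}).

We deduce this from an estimate for tilting modules of $\GL_m$ which is uniform in the rank. In Theorem \ref{rankm}, we show that there is a constant $C_0=C_0(p)$ such that
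\[
\sum_{\ell(\la)\leq m}d_{\la\mu}\geq\Big(\frac{n}{C_0m^2}\Big)^{m^2/28000}
\]
whenever $\mu$ has at most $m/C_0$ rows. The exponential bound is obtained by taking $m$ of order $\sqrt n$. Thus our results say nothing about the three-row case considered in \cite{LW}. For the trivial module, we also leave open whether there is an exponential \emph{upper} bound.

The proof does not calculate any decomposition number, and makes no use of Kazhdan--Lusztig theory. It rests on three classical facts: projective characters vanish on $p$-singular elements, the Steinberg linkage class is a copy of the whole category of $\GL_m$-modules, and tilting modules for $\SL_2$ have non-negative quantum dimension.

It may help to see the argument in the simplest case. Let $p=2$ and $\mu=(n)$, and let $F=\sum_\la d_{\la\mu}s_\la$. The restriction of $F$ to $m$ variables is the character of a tilting module for $\GL_m$. We let $N_m$ denote the number of its Weyl factors and $W_m$ the largest dimension of a Weyl factor, and we write $z^{[k]}$ for a string of $k$ copies of $z$.

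Suppose that $n=(Q-1)s$, where $Q$ is a power of $2$. Modulo the $Q$th powers of the variables, the space of polynomials of degree $n$ in $s$ variables is spanned by $(x_1\cdots x_s)^{Q-1}$. It follows that the rectangle with $s$ rows of length $Q-1$ occurs in $F$. For example, the trivial module is a composition factor of $S^{(7,7)}$. Such a rectangle labels a large Weyl module for $\GL_{2s}$, and so for $m=2s$ we find that $\log W_m$ is at least a fixed multiple of $m^2\log(n/m^2)$, up to an error of order $m^2$.

Now let $m$ be a multiple of $8$. The symmetric function $F$ only involves odd power sums, and so
\[
W_{3m/4}\leq F(1^{[3m/4]})=F\big(1^{[3m/4]},\,i^{[m/8]},\,(-i)^{[m/8]}\big).
\]
Passing to the Steinberg linkage class squares each variable. This bounds the right-hand side in terms of other tilting characters, evaluated at $(1^{[3m/4]},(-1)^{[m/4]})$. We group $m/4$ of the entries $1$ with the entries $-1$ and rotate each pair $(1,-1)$ to $(i,-i)$. For a tilting character, this can only increase the absolute value. We arrive at the point
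\[
\big(1^{[m/2]},\,i^{[m/4]},\,(-i)^{[m/4]}\big),
\]
at which every Weyl character is at most about the square root of its dimension. The outcome is that
\begin{equation}\label{introineq}\tag{$\ast$}
W_{3m/4}\leq C^{m^2}N_m\,W_m^{1/2}.
\end{equation}
If $N_m$ were small, then $\log W_m$ would double each time $m$ is multiplied by $4/3$. But $\log W_m$ is at most about $\frac12m^2\log(n/m^2)$, and $(4/3)^2<2$. After a bounded number of steps we obtain a contradiction, and therefore $N_m$ must be large.

\section{Positive systems of symmetric polynomials}

In this section we isolate the properties of tilting characters which lead to \eqref{introineq}, and deduce a general lower bound from them. No representation theory is required.

We fix a prime $p$, and set $q=\exp(\pi i/p)$ and $\omega=q^2$. Throughout the paper, $C$ denotes a constant which depends only on $p$, and which may change from one occurrence to the next.

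\subsection{The Steinberg projection}

Our notation for symmetric functions follows \cite[Chapter I]{Macdonald}. We let $\Lambda_m=\ZZ[x_1,\dots,x_m]^{\Sym_m}$ and $\delta=(m-1,\dots,1,0)$. For a polynomial $g$ we set $\Alt(g)=\sum_{w\in\Sym_m}\sgn(w)\,w(g)$, and we write $a_\alpha=\Alt(x^\alpha)$. Given a partition $\la$ with $\ell(\la)\leq m$ parts, we have the Schur polynomial $s_\la=a_{\la+\delta}/a_\delta$, and we set
\begin{equation}\label{weyl}
\dim_m\la=s_\la(1^{[m]})=\prod_{1\leq i<j\leq m}\frac{\la_i-\la_j+j-i}{j-i}.
\end{equation}
The Cauchy identity gives
\begin{equation}\label{cauchy}
\sum_{\la\vdash n,\ \ell(\la)\leq m}(\dim_m\la)^2=\binom{n+m^2-1}{n}.
\end{equation}
We let $e_0,\dots,e_m$ denote the elementary symmetric polynomials, and we let $\mathcal E_m$ denote the set of all products of exactly $pm$ of these, with repetitions allowed. For $x=(x_1,\dots,x_m)$ we write $x^p=(x_1^p,\dots,x_m^p)$.

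\begin{defn}
Let $\con$ denote the linear endomorphism of $\ZZ[x_1,\dots,x_m]$ which sends $x^\alpha$ to $x^{\alpha/p}$ if $\alpha\in p\ZZ^m$, and to zero otherwise. It commutes with the action of $\Sym_m$. We define the \emph{Steinberg projection} $\tau:\Lambda_m\to\Lambda_m$ by
\[
\tau(f)=\con(a_\delta f)/a_\delta.
\]
\end{defn}

Thus $\tau(s_\la)=s_\nu$ if $\la+\delta=p(\nu+\delta)$ for a partition $\nu$, and $\tau(s_\la)=0$ if $\la+\delta\notin p\ZZ^m$.

\begin{eg}
If $p=m=2$, then $e_1^3=s_{(3)}+2s_{(2,1)}$ and so $\tau(e_1^3)=s_{(1)}$.
\end{eg}

A symmetric polynomial can be recovered from the Steinberg projections of its multiples. We shall need the following quantitative form of this statement. It is important that it holds at points with repeated coordinates.

\begin{prop}\label{inversion}
Let $f\in\Lambda_m$, and let $\xi\in\CC^m$ be a point all of whose coordinates have absolute value $1$. Then
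\[
|f(\xi)|\leq C^{m^2}\max_{E\in\mathcal E_m}|\tau(fE)(\xi^p)|.
\]
\end{prop}

\begin{proof}
Sorting the monomials of $f$ by their exponents modulo $p$, we have that
\begin{equation}\label{sorting}
f(x)=\sum_{\gamma\in\{0,\dots,p-1\}^m}x^{-\gamma}g_\gamma(x^p),\qquad\text{where } g_\gamma=\con(x^\gamma f).
\end{equation}
If $w\in\Sym_m$ is not the identity, then $w(j)<j$ for some $j$, and so $\prod_{i<j}(x_i-x_{w(j)})=0$. Therefore any polynomial $g$ satisfies
\[
a_\delta\, g=\sum_{w\in\Sym_m}\sgn(w)\,w(g)\prod_{i<j}(x_i-x_{w(j)}).
\]
The product $\prod_{i<j}(x_i-y_j)$ expands as a sum of $2^{m(m-1)/2}$ terms $\pm x^\alpha y^\beta$, in which all entries of $\beta$ are at most $m-1$. Summing over these terms, we obtain
\begin{equation}\label{artin}
g=\sum\pm\, x^\alpha\,\Alt(x^\beta g)/a_\delta .
\end{equation}
Now take $g=g_\gamma$. As $f$ is symmetric, we have that
\[
\Alt(x^\beta g_\gamma)=\Alt\big(\con(x^{\gamma+p\beta}f)\big)=\con(a_{\gamma+p\beta}f).
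\]
The entries of $\gamma+p\beta$ are less than $pm$. Hence $a_{\gamma+p\beta}$ is either zero or equal to $\pm a_\delta s_\sigma$ for a partition $\sigma$ with $\sigma_1\leq pm$. In the latter case, $\Alt(x^\beta g_\gamma)/a_\delta=\pm\tau(fs_\sigma)$.

By the dual Jacobi--Trudi formula, $s_\sigma=\det(e_{\sigma'_i-i+j})_{1\leq i,j\leq pm}$ is a signed sum of at most $(pm)!$ elements of $\mathcal E_m$. Substituting into \eqref{artin} and \eqref{sorting}, we have written $f(x)$ as a sum of at most $p^m2^{m(m-1)/2}(pm)!\leq C^{m^2}$ terms. Each term is of the form $\pm x^{p\alpha-\gamma}\,\tau(fE)(x^p)$ with $E\in\mathcal E_m$, and the result follows.
\end{proof}

\begin{rmk}
The product $\prod_{i<j}(x_i-y_j)$ is the top double Schubert polynomial, up to reordering the variables, and \eqref{artin} is the usual expansion of a polynomial over the ring of symmetric polynomials. On characters, $\con$ is the Frobenius contraction, whose relation to the Steinberg module is studied in \cite{GK}.
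\end{rmk}

\begin{lem}\label{pieri}
Let $\la$ be a partition with $\ell(\la)\leq m$ and let $E\in\mathcal E_m$. Then $\tau(s_\la E)$ is a sum of at most $C^{m^2}$ Schur polynomials $s_\nu$, each of which satisfies $\dim_m\nu\leq C^{m^2}\dim_m\la$.
\end{lem}

\begin{proof}
By Pieri's rule, $s_\la E$ is a sum of at most $2^{pm^2}$ Schur polynomials $s_\eta$, where $0\leq\eta_i-\la_i\leq pm$ for all $i$. By \eqref{weyl}, we have that
\[
\frac{\dim_m\eta}{\dim_m\la}\leq\prod_{i<j}\Big(1+\frac{pm}{j-i}\Big)=\prod_{i=1}^m\binom{pm+m-i}{m-i}\leq 2^{(p+1)m^2}.
\]
Finally, if $\tau(s_\eta)=s_\nu$ then $\nu+\delta=(\eta+\delta)/p$, and so $\dim_m\nu\leq\dim_m\eta$.
\end{proof}

\subsection{Square root cancellation}

Given a set $I$ of $k$ integers, we define
\[
V(I)=\prod_{a,b\in I,\ a>b}(a-b),\qquad V_k=V(\{1,\dots,k\}),\qquad d(I)=V(I)/V_k.
\]
By \eqref{weyl}, $d(I)$ is a positive integer, and $d(I)=\dim_k\nu$ if $I$ is the set of entries of $\nu+\delta$. Stirling's formula gives $\log V_k=\frac12k^2\log k+O(k^2)$.

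\begin{lem}\label{halving}
If $I$ and $J$ are disjoint sets of $k$ integers, then $d(I)\,d(J)\leq C^{k^2}d(I\cup J)^{1/2}$.
\end{lem}

\begin{proof}
Consider the matrix $(1/(a-b))_{a\in I,\,b\in J}$. By Cauchy's formula, its determinant has absolute value $V(I)V(J)/\prod_{a\in I,b\in J}|a-b|$. Each row has Euclidean length at most $(2\sum_{j\geq1}j^{-2})^{1/2}<2$, and so Hadamard's inequality gives
\[
V(I)V(J)\leq2^k\prod_{a\in I,\,b\in J}|a-b|.
\]
Multiplying by $V(I)V(J)$, we obtain $(V(I)V(J))^2\leq2^kV(I\cup J)$. That is,
\[
\big(d(I)\,d(J)\big)^2\leq2^k\,\frac{V_{2k}}{V_k^4}\,d(I\cup J).
\]
The result follows, as $\log V_{2k}-4\log V_k=O(k^2)$.
\end{proof}

\begin{prop}\label{sqroot}
Let $m$ be a multiple of $4$, and let $\zeta=(1^{[m/2]},q^{[m/4]},\bar q^{\,[m/4]})$. For every partition $\nu$ with $\ell(\nu)\leq m$, we have that
\[
|s_\nu(\zeta)|\leq C^{m^2}(\dim_m\nu)^{1/2}.
\]
\end{prop}

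\begin{proof}
Divide the variables into consecutive groups $X_1,X_2,X_3$ of sizes $m/2,m/4,m/4$, and let $H$ be the set of entries of $\nu+\delta$. Laplace expansion of the determinant $a_{\nu+\delta}$ gives
\[
s_\nu(x)=\frac{1}{\prod(x_i-x_j)}\sum_{H=I_1\sqcup I_2\sqcup I_3}\pm\, s_{I_1}(X_1)\,s_{I_2}(X_2)\,s_{I_3}(X_3).
\]
Here the product is over pairs $i<j$ in different groups, the sum is over decompositions with $|I_t|=|X_t|$, and $s_{I}$ is the Schur polynomial whose numerator is the alternant with exponent set $I$.

We evaluate at $\zeta$. The numbers $1,q,\bar q$ are at distance at least $1/p$ from one another, and there are at most $3^m$ terms in the sum. The point $\zeta$ is constant on each group, so $s_{I_t}(X_t)$ takes a value of modulus $d(I_t)$. Therefore
\[
|s_\nu(\zeta)|\leq p^{m^2}3^m\max d(I_1)\,d(I_2)\,d(I_3).
\]
Applying Lemma \ref{halving} twice, and using that $d(I_2\cup I_3)\geq1$, we have that
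\[
d(I_1)\,d(I_2)\,d(I_3)\leq C^{m^2}d(I_1)\,d(I_2\cup I_3)\leq C^{m^2}d(H)^{1/2}.\qedhere
\]
\end{proof}

\subsection{Admissible symmetric functions}

\begin{defn}\label{system}
A \emph{positive system} is a family of subsets $\cT_m\subseteq\Lambda_m$, for $m\geq1$, such that every $f\in\cT_m$ satisfies the following conditions.
\begin{enumerate}
\item We have $fe_j\in\cT_m$ for $0\leq j\leq m$.
\item We have $\tau(f)\in\cT_m$.
\item For $0\leq b\leq m/2$, the number $f(1^{[m-2b]},q^{[b]},\bar q^{\,[b]})$ is real, and
\[
\big|f(1^{[m-b]},\omega^{[b]})\big|\leq f(1^{[m-2b]},q^{[b]},\bar q^{\,[b]}).
\]
\end{enumerate}
\end{defn}

\begin{defn}\label{admissible}
Let $F=\sum_{\la\vdash n}d_\la s_\la$ be a symmetric function with all $d_\la\in\ZZ_{\geq0}$. We say that $F$ is \emph{admissible} if
\begin{itemize}
\item[$(i)$] $F$ is a polynomial in the power sums of degree prime to $p$, and
\item[$(ii)$] there is a positive system such that $F(x_1,\dots,x_m)\in\cT_m$ for all $m\geq1$.
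\end{itemize}
We define
\[
N_m(F)=\sum_{\ell(\la)\leq m}d_\la,\qquad W_m(F)=\max\{\dim_m\la\mid\ell(\la)\leq m,\ d_\la\neq0\},
\]
where the maximum of the empty set is zero. Both are weakly increasing in $m$.
\end{defn}

\begin{prop}\label{step}
If $F$ is admissible and $m$ is a positive multiple of $4p$, then
\[
W_{3m/4}(F)\leq C^{m^2}N_m(F)\,W_m(F)^{1/2}.
\]
\end{prop}

\begin{proof}
Let $f=F(x_1,\dots,x_m)$ and $z=\exp(2\pi i/p^2)$. Let $\xi\in\CC^m$ be the point consisting of $3m/4$ copies of $1$, followed by $m/4p$ copies of the string $(z,z\omega,\dots,z\omega^{p-1})$. Such a string contributes nothing to a power sum of degree prime to $p$. Condition $(i)$ therefore gives
\[
W_{3m/4}(F)\leq F(1^{[3m/4]})=f(\xi).
\]
We have that $\xi^p=(1^{[3m/4]},\omega^{[m/4]})$. By Proposition \ref{inversion}, there is some $E\in\mathcal E_m$ such that
\[
f(\xi)\leq C^{m^2}\big|\tau(fE)(1^{[3m/4]},\omega^{[m/4]})\big|.
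\]
By conditions (1) and (2) of Definition \ref{system}, the polynomial $\tau(fE)$ belongs to $\cT_m$. We may thus apply condition (3) with $b=m/4$. With $\zeta$ as in Proposition \ref{sqroot}, this gives
\[
f(\xi)\leq C^{m^2}\tau(fE)(\zeta)\leq C^{m^2}\sum_{\ell(\la)\leq m}d_\la\,|\tau(s_\la E)(\zeta)|.
\]
By Lemma \ref{pieri} and Proposition \ref{sqroot}, we have that $|\tau(s_\la E)(\zeta)|\leq C^{m^2}(\dim_m\la)^{1/2}$. The result follows.
\end{proof}

We now show that a single large constituent forces an admissible symmetric function to have many constituents.

\begin{thm}\label{general}
Let $F$ be admissible of degree $n$. Let $M$ be a positive multiple of $2^{17}p$ such that $M^2\leq n$, and set $m=(3/4)^8M$. Suppose that
\[
W_m(F)\geq\Big(\frac{n}{pm^2}\Big)^{9m^2/40}.
\]
Then
\[
\log N_M(F)\geq\frac{M^2}{7000}\log\frac{n}{M^2}-CM^2.
\]
\end{thm}

\begin{proof}
For $0\leq j\leq8$, let $m_j=(3/4)^jM$ and $w_j=\log W_{m_j}(F)$. We set $\sigma=\log N_M(F)$ and $L=\log(n/M^2)\geq0$. The integers $m_0,\dots,m_7$ are multiples of $4p$, and so Proposition \ref{step} gives
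\[
w_{j+1}\leq\tfrac12w_j+\sigma+CM^2\qquad\text{for }0\leq j\leq7.
\]
Combining these inequalities, we obtain
\begin{equation}\label{eight}
w_8\leq\tfrac1{256}w_0+2\sigma+CM^2.
\end{equation}
By \eqref{cauchy}, we have that $W_M(F)^2\leq\binom{n+M^2}{M^2}\leq(6n/M^2)^{M^2}$. Therefore
\[
w_0\leq\tfrac12M^2L+CM^2.
\]
On the other hand, $M/10<m<M$, and so our hypothesis gives
\[
w_8\geq\tfrac9{40}m^2(L-\log p)\geq\tfrac{9}{4000}M^2L-CM^2.
\]
We substitute these two estimates into \eqref{eight}. The result follows, as $\frac9{4000}-\frac1{512}>\frac2{7000}$.
\end{proof}

\section{Tilting modules for general linear groups}

In this section we collect the results on tilting modules which we need, and check that each column of the decomposition matrix of $\Sym_n$ gives an admissible symmetric function. Our general references are \cite{Donkin} and \cite[Chapter II.E]{Jantzen}.

\subsection{Tilting characters}

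Let $V$ denote the natural module for $\GL_m=\GL_m(\Bbbk)$. Given a partition $\la$ with $\ell(\la)\leq m$, we have the Weyl module $\Delta(\la)$, the dual Weyl module $\nabla(\la)$ and the simple module $L(\la)$ of highest weight $\la$. The first two have character $s_\la$, and $L(\la)$ is the socle of $\nabla(\la)$.

A module is \emph{tilting} if it has both a filtration by Weyl modules and a filtration by dual Weyl modules. We only consider polynomial tilting modules. These are the direct sums of the indecomposable tilting modules $T(\la)$, for $\la$ as above. We write $(T:\Delta(\la))$ for the coefficient of $s_\la$ in $\ch T$.

\begin{thm}[{\cite{Donkin,Mathieu}, \cite[II.4.13, II.6.13, II.E]{Jantzen}}]\label{facts}
The following hold for every prime $p$.
\begin{itemize}
\item[$(i)$] The exterior powers of $V$ are tilting, and tensor products of tilting modules are tilting. The module $T(\mu)$ is a direct summand of $\bigotimes_j\bigwedge^{\mu'_j}V$.
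\item[$(ii)$] The restriction of a tilting module to a Levi subgroup $\GL_{m_1}\times\dots\times\GL_{m_t}$ is a direct sum of outer tensor products of indecomposable tilting modules.
\item[$(iii)$] There is a surjection $T(\mu)\to\nabla(\mu)$, and $\dim\Hom(T(\mu),\nabla(\la))=(T(\mu):\Delta(\la))$.
\item[$(iv)$] If $(T(\mu):\Delta(\la))\neq0$, then $\la+\delta$ and $\mu+\delta$ have the same multiset of residues modulo $p$.
\item[$(v)$] We have that $\ch T((p-1)\delta+p\nu)=(a_{p\delta}/a_\delta)\cdot(\ch T(\nu))(x^p)$.
\item[$(vi)$] Let $m=2$. If $\la_1-\la_2\leq p-2$ then $\ch T(\la)=s_\la$. Otherwise $\ch T(\la)$ is divisible by $(x_1^p-x_2^p)/(x_1-x_2)$.
\end{itemize}
\end{thm}

\begin{rmk}
Part $(v)$ is the case of Donkin's tensor product formula in which the first factor is the Steinberg module. This case requires no assumption on $p$; see \cite{Andersen} for the underlying equivalence of categories. Part $(vi)$ is the reason that tilting modules for $\SL_2$ have non-negative quantum dimension, a fact familiar from the theory of fusion rings \cite{GM}.
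\end{rmk}

\begin{prop}\label{tiltsystem}
Let $\cT_m$ be the set of characters of polynomial tilting modules for $\GL_m$, including the zero module. Then the sets $\cT_m$ form a positive system.
\end{prop}

\begin{proof}
Condition (1) of Definition \ref{system} follows from Theorem \ref{facts}$(i)$.

For condition (2), it is enough to consider $f=\ch T(\mu)$. If $\mu+\delta\notin p\ZZ^m$, then $\tau(f)=0$ by Theorem \ref{facts}$(iv)$. Otherwise $\mu=(p-1)\delta+p\nu$ for a partition $\nu$. In this case Theorem \ref{facts}$(v)$ shows that $a_\delta f$ is obtained from $a_\delta\ch T(\nu)$ by substituting $x^p$ for $x$, and so $\tau(f)=\ch T(\nu)$.

For condition (3), first let $g=\ch T(\la)$ for $\GL_2$, and set $j=\la_1-\la_2$. By Theorem \ref{facts}$(vi)$, we have that
\[
g(\bar q,q)=\begin{cases}\sin((j+1)\pi/p)/\sin(\pi/p)&\text{if }j\leq p-2,\\0&\text{otherwise.}\end{cases}
\]
In particular $g(\bar q,q)\geq0$. As $g$ is homogeneous and $(1,\omega)=q\cdot(\bar q,q)$, we have that $|g(1,\omega)|=g(\bar q,q)$. Now let $f\in\cT_m$, and restrict to the Levi subgroup $\GL_1^{m-2b}\times\GL_2^{b}$. By Theorem \ref{facts}$(ii)$, $f$ is a sum of terms, each of which is the product of a monomial in the first $m-2b$ variables with $b$ characters such as $g$. We set the first $m-2b$ variables equal to $1$. Evaluating every remaining pair at $(\bar q,q)$ gives, term by term, the absolute value of the result of evaluating every pair at $(1,\omega)$. Condition (3) now follows from the triangle inequality.
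\end{proof}

\subsection{Columns of the decomposition matrix}

We label Specht modules and simple modules as in \cite{James}. Thus $d_{\mu\mu}=1$, and $d_{\la\mu}=0$ unless $\mu$ dominates $\la$. For a $p$-regular partition $\mu$ of $n$, we set
\[
F_\mu=\sum_{\la\vdash n}d_{\la\mu}s_\la.
\]

\begin{thm}[{\cite[Section 3]{Donkin}, \cite[Section 4]{Erdmann94}}]\label{DE}
Let $\la$ and $\mu$ be partitions of $n$ with at most $m$ parts, and suppose that $\mu$ is $p$-regular. Then $(T(\mu):\Delta(\la))=d_{\la\mu}$.
\end{thm}

\begin{prop}\label{columnadmissible}
The symmetric function $F_\mu$ is admissible.
\end{prop}

\begin{proof}
By Brauer reciprocity, $F_\mu$ is the Frobenius characteristic of the ordinary character of the projective cover of $D^\mu$. This character vanishes on every permutation having a cycle of length divisible by $p$, see \cite[Chapter 2]{Navarro}. This proves condition $(i)$ of Definition \ref{admissible}.

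If $m<\ell(\mu)$, then $F_\mu(x_1,\dots,x_m)=0$. Otherwise $F_\mu(x_1,\dots,x_m)=\ch T(\mu)$ by Theorem \ref{DE}. Condition $(ii)$ therefore follows from Proposition \ref{tiltsystem}.
\end{proof}

\section{The Cartan invariants of symmetric groups}

In order to apply Theorem \ref{general} to $F_\mu$, it remains to find one partition $\kappa$ with $d_{\kappa\mu}\neq0$ which has many long rows and few rows in total. We shall find it in the head of $\nabla(\mu)$. For symmetric powers, the filtration we use appears in Doty's description of their submodule structure \cite{Doty}. For general $\mu$, we use a different power of $p$ for each row.

\subsection{A constituent with many long rows}

Fix a partition $\mu$ of $n$ with $r\geq1$ parts, and an integer $s>2r$. We set $D=s-2r$. For $1\leq j\leq r$, we let $Q_j$ be the largest power of $p$ which is at most $\mu_j/D$ if $\mu_j\geq D$, and we let $Q_j=1$ otherwise. In both cases $Q_j>\mu_j/(pD)$, and so
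\begin{equation}\label{Bbound}
B:=\sum_{j=1}^r(Q_j-1)\geq\frac{n}{ps}-r.
\end{equation}

\begin{lem}\label{tableau}
There is a semistandard tableau $\stt$ of shape $\mu$ with entries in $\{1,\dots,s\}$ having the following property. For each $j$, at least $D-1$ of the letters occur in the $j$th row with multiplicity congruent to $-1$ modulo $Q_j$.
\end{lem}

\begin{proof}
For $0\leq a<D$, let $b_j(a)$ be the least integer which is at least $a\mu_j/D$ and is congruent to $-a$ modulo $Q_j$. We set $b_j(D)=\mu_j$. Note that $b_j(0)=0$. As either $Q_j=1$ or $Q_j\leq\mu_j/D$, we have that
\begin{equation}\label{sandwich}
b_j(a)\leq\lceil(a+1)\mu_j/D\rceil\leq b_j(a+1)\qquad\text{for }0\leq a<D.
\end{equation}
We fill the $j$th row in weakly increasing order, using $b_j(a)-b_j(a-1)$ copies of the letter $2j+a$ for each $1\leq a\leq D$. For $a\leq D-1$, this multiplicity is congruent to $-1$ modulo $Q_j$.

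It remains to check that the columns are strictly increasing. For each $i$, we must show that row $j+1$ has no more entries $\leq i$ than row $j$ has entries $\leq i-1$. We may assume that $i=2(j+1)+a$ with $1\leq a\leq D$. If $a=D$, this is the inequality $\mu_{j+1}\leq\mu_j$. If $a<D$, then \eqref{sandwich} gives
\[
b_{j+1}(a)\leq\lceil(a+1)\mu_{j+1}/D\rceil\leq\lceil(a+1)\mu_j/D\rceil\leq b_j(a+1),
\]
as required.
\end{proof}

\begin{eg}
Let $p=2$, $\mu=(13,7)$ and $s=7$. Then $D=3$, $Q_1=4$ and $Q_2=2$. The first row of $\stt$ contains the letters $3,4,5$ with multiplicities $7,3,3$, and the second row contains the letters $5,6,7$ with multiplicities $3,3,1$.
\end{eg}

\begin{prop}\label{head}
Suppose that $s\geq4r+2$. Then the $\GL_s$-module $\nabla(\mu)$ has a simple quotient $L(\kappa)$ such that
\[
\kappa_{s-4r-1}\geq\frac12\Big(\frac n{ps}-r\Big).
\]
\end{prop}

\begin{proof}
Let $R=\Bbbk[x_{ij}\mid1\leq i\leq s,\ 1\leq j\leq r]$. The group $\GL_s$ acts on $R$ in such a way that $x_{1j},\dots,x_{sj}$ span a copy of $V$ for each $j$. The module $\nabla(\mu)$ is the submodule of $R$ spanned by the bideterminants
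\[
f_{\mathsf u}=\prod_{k=1}^{\mu_1}\det\big(x_{\mathsf u(a,k),\,j}\big)_{1\leq a,j\leq\mu'_k},
\]
where $\mathsf u$ runs over the tableaux of shape $\mu$ with entries in $\{1,\dots,s\}$; see \cite[Chapter 4]{Green}.

Let $\stt$ be as in Lemma \ref{tableau}. Order the monomials lexicographically, with $x_{11}>\dots>x_{s1}>x_{12}>\cdots$. As the columns of $\stt$ are strictly increasing, the leading term of each minor in $f_\stt$ is its diagonal term. Hence the monomial
\[
x^\stt=\prod_{(j,k)\in\mu}x_{\stt(j,k),\,j}
\]
occurs in $f_\stt$ with coefficient $1$. The exponent of $x_{ij}$ in $x^\stt$ is the multiplicity of the letter $i$ in the $j$th row of $\stt$.

Given a monomial $x^\beta=\prod x_{ij}^{\beta_{ij}}$, we define
\[
v(x^\beta)=\sum_{i,j}Q_j\lfloor\beta_{ij}/Q_j\rfloor,\qquad \rho_i(x^\beta)=\sum_j\big(\beta_{ij}-Q_j\lfloor\beta_{ij}/Q_j\rfloor\big).
\]
Thus $0\leq\rho_i\leq B$, and $v+\sum_i\rho_i$ is the degree of the monomial. Let $R^h$ denote the span of the monomials with $v\geq h$. The ideal $I_j=(x_{1j}^{Q_j},\dots,x_{sj}^{Q_j})$ is $\GL_s$-stable, because $Q_j$ is a power of $p$. The space $R^h$ is the sum of the ideals $I_1^{a_1}\cdots I_r^{a_r}$ with $\sum_jQ_ja_j\geq h$, and so it is also $\GL_s$-stable.

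Let $h$ be maximal such that $\nabla(\mu)\subseteq R^h$. By Lemma \ref{tableau}, we have that
\[
h\leq v(x^\stt)\leq n-(D-1)B.
\]
The image of $\nabla(\mu)$ in $R^h/R^{h+1}$ is non-zero; let $L(\kappa)$ be a simple quotient of it. Then $\kappa$ is the weight of a monomial $x^\beta$ of degree $n$ with $v(x^\beta)=h$. For this monomial, we have that
\[
\sum_{i=1}^s(B-\rho_i)=sB-(n-h)\leq(s-D+1)B=(2r+1)B.
\]
Each summand is non-negative, and so there are at most $4r+1$ values of $i$ for which $\rho_i<B/2$. Now $\kappa_i=\sum_j\beta_{ij}\geq\rho_i$, and $\kappa$ is a partition. Therefore $\kappa_{s-4r-1}\geq B/2$, and the result follows from \eqref{Bbound}.
\end{proof}

\begin{cor}\label{large}
Let $\mu$ be a $p$-regular partition of $n\geq1$, and let $m\geq100\,\ell(\mu)$ be even. Then
\[
W_m(F_\mu)\geq\Big(\frac n{pm^2}\Big)^{9m^2/40}.
\]
\end{cor}

\begin{proof}
As $W_m(F_\mu)\geq1$, we may assume that $n\geq pm^2$. Let $r=\ell(\mu)$ and $s=m/2$, and let $\kappa$ be as in Proposition \ref{head}. The composite of the $\GL_s$-homomorphisms
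\[
T(\mu)\twoheadrightarrow\nabla(\mu)\twoheadrightarrow L(\kappa)\hookrightarrow\nabla(\kappa)
\]
is non-zero. By Theorems \ref{facts}$(iii)$ and \ref{DE}, it follows that $d_{\kappa\mu}\neq0$.

We now estimate $\dim_m\kappa$ using \eqref{weyl}, in which every factor is at least $1$. If $i\leq s-4r-1$ and $s<j\leq2s$, then $\kappa_j=0$ and the corresponding factor is at least
\[
1+\frac{\kappa_i}{2s}\geq1+\frac1{4s}\Big(\frac n{ps}-r\Big)\geq\frac n{pm^2}.
\]
As $s\geq50r$, the number of such pairs is $(s-4r-1)s\geq9s^2/10=9m^2/40$.
\end{proof}

\subsection{Exponential growth}

\begin{thm}\label{rankm}
There is a constant $C_0$, depending only on $p$, with the following property. If $\mu$ is a $p$-regular partition of $n\geq1$ and $m\geq C_0\,\ell(\mu)$, then the number of Weyl factors of the tilting module $T(\mu)$ for $\GL_m$ satisfies
\[
\sum_{\ell(\la)\leq m}d_{\la\mu}\geq\Big(\frac n{C_0m^2}\Big)^{m^2/28000}.
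\]
\end{thm}

\begin{proof}
We shall choose $C_0\geq2^{17}p$. The left-hand side is at least $1$, and so we may assume that $n\geq m^2$. Let $M$ be the largest multiple of $2^{17}p$ which is at most $m$, so that $M\geq m/2$. The integer $(3/4)^8M$ is even, and is at least $m/20\geq100\,\ell(\mu)$. By Proposition \ref{columnadmissible} and Corollary \ref{large}, the hypotheses of Theorem \ref{general} hold for $F_\mu$. Therefore
\[
\log N_m(F_\mu)\geq\log N_M(F_\mu)\geq\frac{m^2}{28000}\log\frac n{m^2}-Cm^2.
\]
The result follows on taking $C_0\geq\exp(28000\,C)$.
\end{proof}

\begin{thm}\label{main}
For every prime $p$ there are constants $\varepsilon,c>0$ such that the following holds for all sufficiently large $n$. If $\mu$ is a $p$-regular partition of $n$ with at most $\varepsilon\sqrt n$ parts, then there is a partition $\la$ of $n$ such that
\[
[S^\la:D^\mu]\geq\exp(cn).
\]
In particular, $c_{\mu\mu}\geq\exp(2cn)$.
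\end{thm}

\begin{proof}
Let $\theta=(3C_0)^{-1/2}$, and set $m=\lfloor\theta\sqrt n\rfloor$ and $\varepsilon=\theta/(2C_0)$. For large $n$ we have that $m\geq\theta\sqrt n/2\geq C_0\,\ell(\mu)$, and $n/(C_0m^2)\geq3$. Theorem \ref{rankm} gives
\[
\sum_\la d_{\la\mu}\geq\exp\Big(\frac{m^2}{28000}\Big)\geq\exp\Big(\frac{\theta^2n}{112000}\Big).
\]
There are only $\exp(O(\sqrt n))$ partitions of $n$, and so we may take any $c<\theta^2/112000$.
\end{proof}

\begin{cor}\label{trivial}
For every prime $p$ there is a constant $c'>0$ such that the following holds for all sufficiently large $n$. The symmetric group and the alternating group of degree $n$ each have an ordinary irreducible character whose reduction modulo $p$ contains the trivial module at least $\exp(c'n)$ times. In particular, their first Cartan invariants are at least $\exp(2c'n)$.
\end{cor}

\begin{proof}
For the symmetric group, take $\mu=(n)$ in Theorem \ref{main}. The restriction of the resulting character to the alternating group has at most two irreducible constituents, and one of these accounts for at least half of the trivial composition factors.
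\end{proof}

The conclusion of Theorem \ref{main} persists if a small proportion of the boxes of $\mu$ lie in the lower rows.

\begin{cor}\label{robust}
There is a constant $\varepsilon'>0$, depending only on $p$, such that the following holds for all sufficiently large $n$. If $\mu$ is a $p$-regular partition of $n$ with at most $\varepsilon'n$ boxes outside its first $\lfloor\varepsilon'\sqrt n\rfloor$ rows, then $\max_\la d_{\la\mu}\geq\exp(cn/4)$.
\end{cor}

\begin{proof}
Let $\alpha$ consist of the first $\lfloor\varepsilon'\sqrt n\rfloor$ rows of $\mu$, and $\beta$ of the remaining rows. Both are $p$-regular. By the Littlewood--Richardson rule, $D^\mu$ is a composition factor of $\Ind(S^\alpha\boxtimes S^\beta)$. Hence it is a composition factor of $\Ind(D^{\tilde\alpha}\boxtimes D^{\tilde\beta})$ for some $\tilde\alpha$ and $\tilde\beta$ dominating $\alpha$ and $\beta$, respectively. By the same rule, $\mu=\alpha\cup\beta$ must then dominate $\tilde\alpha\cup\tilde\beta$, which forces $\tilde\alpha=\alpha$ and $\tilde\beta=\beta$.

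It follows that the restriction of the projective cover of $D^\mu$ to $\Sym_{|\alpha|}\times\Sym_{|\beta|}$ has the projective cover of $D^\alpha\boxtimes D^\beta$ as a direct summand. Comparing ordinary characters, we obtain
\[
d_{\kappa\alpha}\leq\sum_\la c^\la_{\kappa\beta}\,d_{\la\mu}\qquad\text{for all }\kappa\vdash|\alpha|,
\]
where the $c^\la_{\kappa\beta}$ are Littlewood--Richardson coefficients. Comparing dimensions under both induction and restriction shows that $(c^\la_{\kappa\beta})^2\leq\binom n{|\beta|}$. If $\varepsilon'$ is small enough, then $|\alpha|\geq n/2$, $\ell(\alpha)\leq\varepsilon\sqrt{|\alpha|}$ and $\binom n{|\beta|}\leq\exp(cn/8)$. By Theorem \ref{main}, we may choose $\kappa$ with $d_{\kappa\alpha}\geq\exp(cn/2)$. The result follows, as $n$ has at most $\exp(cn/8)$ partitions when $n$ is large.
\end{proof}

\begin{rem}
The order $\sqrt n$ in Theorem \ref{main} cannot be improved. The partition $\mu=((p-1)r,\dots,2(p-1),p-1)$ is a $p$-core of $n=(p-1)r(r+1)/2$ with $r\leq\sqrt{2n}$ parts, and so $c_{\mu\mu}=1$. In the other direction, Theorem \ref{main} shows that the label of any multiplicity-free column has more than $\varepsilon\sqrt n$ parts, once $n$ is large.
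\end{rem}

\subsection{Partitions with few columns}

If the rows of $\mu$ are not too long, then we can determine the order of growth exactly.

\begin{thm}\label{sharp}
Let $\varepsilon$ and $c$ be as in Theorem \ref{main}, let $K>0$, and let $n$ be sufficiently large. If $\mu$ is a $p$-regular partition of $n$ with at most $\varepsilon\sqrt n$ rows and at most $K\sqrt n$ columns, then
\[
2c\,n\leq\log c_{\mu\mu}\leq(K^2+1)\,n\log2.
\]
\end{thm}

\begin{proof}
The lower bound is Theorem \ref{main}. By Theorems \ref{facts}$(i)$ and \ref{DE}, the number $d_{\la\mu}$ is at most the coefficient of $s_\la$ in $\prod_je_{\mu'_j}$. This is the Kostka number $K_{\la'\mu'}$. It vanishes if $\ell(\la')>\mu_1$, and is otherwise at most $\dim_{\mu_1}\la'$. By \eqref{cauchy}, we have that
\[
c_{\mu\mu}\leq\binom{n+\mu_1^2-1}{n}\leq2^{n+\mu_1^2}.\qedhere
\]
\end{proof}

\begin{rem}
The bound $c_{\mu\mu}\leq n!$ holds for every $\mu$. Thus, for the trivial module and for all the other simple modules in Theorem \ref{main}, we have determined $\log c_{\mu\mu}$ up to a factor of order $\log n$. We do not know whether this factor can be removed when $\mu$ has very long rows. We have made no attempt to optimise the constants.
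\end{rem}

\end{document}
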